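# Lattice Codes for Computation over Gaussian Multiple-Access Channels under Maximal Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the computation of a function of $K$ messages over a Gaussian multiple-access channel. The encoders are deterministic, and decoding must be reliable for every tuple of messages. We determine the capacity region up to $o(1/P)$ as the signal-to-noise ratio $P$ grows, for any number of users, any fixed power ratios and any permitted error probability below one. In particular, the capacity for the finite-field sum with equal powers is $\frac12\ln(P+1/K^2+o(1))$. It lies strictly below both the cut-set bound $\frac12\ln(P+1)$ and the compute-and-forward rate $\frac12\ln(P+1/K)$, which is achievable under average error. The converse applies to arbitrary codes and is based on an entropic optimal transport coupling of the codebooks. The matching rates are achieved by lattices that tolerate every interfering vector of small norm.

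## I. Introduction

The capacity region of a multiple-access channel (MAC) under the average probability of error has been known since the early 1970s [1]. Much less is known when the error probability must be small for every tuple of messages. Dueck [2] showed that the region can then be strictly smaller. Its characterization is still open, even for deterministic channels [3], [4]. The two criteria agree if the encoders may randomize [5], and a few bits of cooperation can change the maximal-error capacity [6].

A second open problem concerns a receiver that needs only a function of the messages. Over the Gaussian MAC with $K$ users of power $P$, lattice codes deliver the modulo sum at rate $\frac12\ln(P+1/K)$ [7], [8]. In [9], unequal powers were handled by giving the users a common coding lattice and shaping regions of different sizes. In [10], the rates were improved by scaling each user's codeword. To our knowledge, the only published upper bound is the cut-set bound $\frac12\ln(P+1)$, and the gap between $1/K$ and $1$ has been discussed since [7], [8].

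We consider the computation problem under maximal error. This criterion is the relevant one when the messages are dependent in an unknown way, as they are at the intermediate nodes of a network. The rates in [7]–[10] do not apply to it, because their analysis uses dithers or independent messages to make the transmitted signals uncorrelated. The cut-set bound does not distinguish between the two criteria.

We give inner and outer bounds that agree at order $1/P$, which is the order of the gap just described. For the modulo sum, the correct constant is neither $1$ nor $1/K$, but $1/K^2$. For unequal powers we obtain every weighted sum rate to the same precision. It follows that, at high signal-to-noise ratio, no deterministic code attains the compute-and-forward rate for all message tuples.

The converse feeds a given code with dependent messages. Their joint distribution solves an entropic optimal transport problem, and its optimality limits how much the other messages reveal about the fine structure of one codeword. We then compare the channel with $K$ auxiliary channels whose gains are slightly perturbed.

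Several ingredients come from earlier work. Transport inequalities were used for interference and relay channels in [11], [12]. Reverse hypercontractivity was used for strong converses in [13], and our Lemma 1 follows that method. The achievable scheme uses the common lattice of [9], the scaling of [10], and undithered decoding of the real sum as in [7]. Its uniformity over interfering vectors is a lattice counterpart of a property of random codes in [14].

Section II describes the model. Section III states and proves the bounds for general powers. Section IV treats sums over a finite field, and Section V concludes the paper. The longer proofs are in the Appendix.

## II. Computation over the Gaussian MAC

### A. System model and notations

In a block of $n$ channel uses, the receiver observes
$$Y=X_1+\cdots+X_K+Z,$$
where $X_i\in\mathbb R^n$, $\|X_i\|^2\le nP_i$, and $K\ge2$. The letter $Z$, with or without indices or primes, denotes a standard Gaussian vector in $\mathbb R^n$. It is independent of all other variables unless it is defined through them. Logarithms are natural, and $B(r)$ is the ball of radius $r$ centered at the origin.

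For $X=(X_1,\dots,X_K)$ and $a\in\mathbb R^K$, we write $a^TX=\sum_j a_jX_j$. The unit vectors of $\mathbb R^K$ are $e_1,\dots,e_K$, and $\mathbf 1$ is their sum. The subscript $-i$ means all indices except $i$.

For a tuple $U$ of random vectors in $\mathbb R^n$, let $\Gamma_U$ be the matrix with entries $\frac1nE[U_j\cdot U_k]$. Let $\mathcal N_n(\Omega)$ be the law of a tuple whose $n$ coordinates are i.i.d. $\mathcal N(0,\Omega)$. We define
$$\mathcal D(U)=\tfrac1nD\big(U\,\|\,\mathcal N_n(\Gamma_U)\big)=\tfrac12\ln\det(2\pi e\,\Gamma_U)-\tfrac1nh(U).$$
By data processing, $\mathcal D$ does not increase if we pass to linearly independent combinations of the vectors, or add independent white Gaussian noise.

### B. Coding for computation

User $i$ has a finite message set $\mathcal W_i$, of rate $R_i=\frac1n\ln|\mathcal W_i|$, and a deterministic encoder $x_i:\mathcal W_i\to B(\sqrt{nP_i})$. The receiver applies a decoder $g$ to estimate $f(w_1,\dots,w_K)$.

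We require $f$ to be one-to-one in each argument when the other arguments are fixed. Thus the function value and any $K-1$ messages determine the remaining message. This is the usual requirement in physical-layer network coding, and sums in a group satisfy it. The choice of $f$ is part of the code. The maximal error probability is
$$P_e=\max_{w}\ \Pr\Big\{g\Big(\sum_ix_i(w_i)+Z\Big)\ne f(w)\Big\}.$$

For $0<\epsilon<1$, a rate tuple is *$\epsilon$-achievable* if, for all large $n$, there is a code with at least those rates and $P_e\le\epsilon$. The closure of the set of such tuples is denoted by $\mathcal C_\epsilon$. When the messages $W=(W_1,\dots,W_K)$ are random, we write $X_i=x_i(W_i)$ and $F=f(W)$.

## III. Computation with general powers

The following theorem is the main result.

**Theorem 1.** *Let $0<\epsilon<1$.*

*a) For any $\gamma_1,\dots,\gamma_K\ge0$ with $(\sum_j\gamma_j)^2<1/3$, the region $\mathcal C_\epsilon$ contains the rates*
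$$R_i=\Bigg[\frac12\ln\frac{(\sqrt{P_i}+\gamma_i)^2}{1+(\sum_j\gamma_j)^2}\Bigg]^+ .\tag{1}$$

*b) Fix $p_1,\dots,p_K>0$ and a probability vector $\lambda$, and let $P_i=p_iP$. As $P\to\infty$,*
$$\max_{R\in\mathcal C_\epsilon}\sum_i\lambda_iR_i=\sum_i\frac{\lambda_i}2\ln P_i+\frac12\max_i\frac{\lambda_i^2}{P_i}+o\Big(\frac1P\Big).\tag{2}$$
*The rates (1) attain this expansion. If a single index maximizes $\lambda_i^2/p_i$, the remainder is $O(P^{-5/4})$.*

*Remark 1.* The cut-set bound has $\sum_i\lambda_i/P_i$ in place of the maximum in (2). The average-error rates of [10, Theorem 1], with scaling factors $1+\lambda_i/P_i$, give $\sum_i\lambda_i^2/P_i$ in that place. Both are strictly larger when at least two weights are positive.

The rest of this section proves Theorem 1.

### A. Upper bound

***From error probability to equivocation***

We use Borell's reverse hypercontractivity [15] in the following form. If $u:\mathbb R^n\to\{0,1\}$, $0<\delta<1$, and $Tu(z)=E\,u(\sqrt{1-\delta}\,z+\sqrt\delta Z')$, then
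$$E\ln Tu(Z)\ge\delta^{-1}\ln E\,u(Z).$$

**Lemma 1.** *If $P_e\le\epsilon$, then, for every distribution of $W$,*
$$H\big(F\,\big|\,\mathbf 1^TX+\sqrt{1-\delta}\,Z\big)\le\frac1\delta\ln\frac1{1-\epsilon}.$$

*Proof.* Let $r(a|y)=\Pr\{g(y+\sqrt\delta Z')=a\}$. The equivocation is at most $-E\ln r(F\,|\,\mathbf 1^TX+\sqrt{1-\delta}Z)$. Fix $w$, put $s=\sum_ix_i(w_i)$, and let $u(z)$ be the indicator of $g(s+z)=f(w)$. Then $r(f(w)\,|\,s+\sqrt{1-\delta}z)=Tu(z)$ and $E\,u(Z)\ge1-\epsilon$. Apply Borell's inequality and average over $w$. ∎

The main step is a bound that holds for every choice of a covariance matrix.

**Theorem 2.** *Fix a probability vector $\lambda$ with positive entries and a positive definite matrix $\Omega_0$ with diagonal $(p_1,\dots,p_K)$. Put $P_i=p_iP$, $\Omega=P\Omega_0$ and $J=\Omega^{-1}$. Suppose that a code satisfies*
$$H(F|Y)\le nP^{-2}\tag{3}$$
*for every distribution of $W$ with uniform marginals. Then*
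$$\sum_i\lambda_i\Big(R_i-\frac12\ln P_i\Big)\le\frac12\lambda^TJ\lambda+O(P^{-5/4}).\tag{4}$$

Throughout its proof, $P$ is large. The threshold on $P$ and all implied constants depend only on $\lambda$ and $\Omega_0$, and not on $n$ or the code. The proof also covers $K=1$. We may assume that the left side of (4) is positive.

***Dependent messages***

Among all distributions of $W$ with uniform marginals, choose one that minimizes
$$\Phi=\sum_iH(W_i)-H(W)+\frac12\sum_{i,j}J_{ij}\,E[X_i\cdot X_j].\tag{5}$$
A minimizer exists by compactness, and we use this distribution from now on. Write $\Gamma=\Gamma_X$ and $\tilde X_i=X_i+Z_i$.

The next two lemmas say that the codewords resemble a Gaussian tuple of covariance $\Omega$, both on a coarse scale and on the scale of the noise.

**Lemma 2.** *We have $\Gamma=\Omega+O(P^{3/4})$ entrywise, and $\mathcal D(\tilde X)=O(P^{-1/2})$.*

*Proof.* See Appendix A.

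**Lemma 3.** *For every $i$ and $0<\tau\le K+2$,*
$$\frac1nH\big(W_i\,\big|\,X_i+\sqrt\tau Z,\,W_{-i}\big)\ge R_i-\frac12\ln\frac{P_i}\tau-\frac\tau2J_{ii}-O(P^{-5/4}).$$

*Proof.* See Appendix B.

***Auxiliary channels***

Define
$$t=K+1,\qquad\sigma^2=\mathbf 1^T\Omega\mathbf 1,\qquad\ell=\Omega\mathbf 1/\sigma^2,$$
$$b=-KJ(\lambda-\ell),\qquad b_i=-tJ(e_i-\lambda),\qquad a_i=\mathbf 1+b+b_i .$$
The vectors $b$ and $b_i$ are $O(1/P)$, and $\sum_i\lambda_ib_i=0$. We consider the outputs
$$Y_0=(\mathbf 1+b)^TX+\sqrt t\,Z,\qquad Y_i=a_i^TX+\sqrt t\,Z=Y_0+b_i^TX,\quad1\le i\le K.$$
We compare their entropies with that of $Y$, first given $F$ and then unconditionally.

**Lemma 4.**
$$\frac1n\sum_i\lambda_i\big[h(Y_i|F)-h(Y|F)\big]\le\frac12\ln t+\frac{b^T\Gamma b}{2K}+\frac1{2t}\sum_i\lambda_i\,b_i^T\Gamma b_i .$$

*Proof.* Jointly with $W$, the output $Y_0$ has the law of $Y+V$, where $V=b^TX+\sqrt KZ'$. The vectors $Y$ and $V$ are independent given $W$. Hence
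$$I(W;Y_0|F)\le I(W;Y|F)+I(W;V|F)\le I(W;Y|F)+\frac n2\ln\Big(1+\frac{b^T\Gamma b}K\Big).$$
Adding the noise entropies gives
$$h(Y_0|F)-h(Y|F)\le\frac n2\ln t+\frac{n\,b^T\Gamma b}{2K}.\tag{6}$$

Next, let $e^{-\psi_F}$ be the conditional density of $Y_0$ given $F$. It is a finite mixture of Gaussian densities of variance $t$. Therefore $\|y\|^2/(2t)-\psi_F(y)$ is the logarithm of a sum of exponentials of affine functions, and is convex. Since $\sum_i\lambda_ib_i^TX=0$, we have pointwise
$$\sum_i\lambda_i\psi_F(Y_i)\le\psi_F(Y_0)+\frac1{2t}\sum_i\lambda_i\|b_i^TX\|^2 .$$
Take expectations, and use $h(Y_i|F)\le E\psi_F(Y_i)$ and $h(Y_0|F)=E\psi_F(Y_0)$. Together with (6), this proves the lemma. ∎

**Lemma 5.**
$$\frac1n\sum_i\lambda_i\big[h(Y_i)-h(Y)\big]\ge\ell^Tb+\frac K{2\sigma^2}-O(P^{-5/4}).$$

*Proof.* See Appendix C.

***Calculation of the bound***

Expanding $I(F;Y)$ and $I(F;Y_i)$ in two ways gives
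$$H(F|Y_i)=H(F|Y)+\big[h(Y_i|F)-h(Y|F)\big]-\big[h(Y_i)-h(Y)\big].\tag{7}$$
Since $f$ is one-to-one in its $i$th argument,
$$H(F|Y_i)\ge H(F|Y_i,W_{-i})=H(W_i|Y_i,W_{-i}).$$
Given $W_{-i}$, observing $Y_i$ is the same as observing $X_i+\sqrt{\tau_i}Z$ with $\tau_i=t/(e_i^Ta_i)^2$. Lemma 3 therefore yields
$$\frac1nH(F|Y_i)\ge R_i-\frac12\ln P_i+\frac12\ln t-e_i^T(b+b_i)-\frac t2J_{ii}-O(P^{-5/4}).\tag{8}$$

We average (7) and (8) with weights $\lambda_i$, and apply (3) and Lemmas 4 and 5. By Lemma 2, replacing $\Gamma$ with $\Omega$ in Lemma 4 costs $O(P^{-5/4})$. We obtain
$$\begin{aligned}\sum_i\lambda_i\Big(R_i-\frac12\ln P_i\Big)\le{}&\Big[(\lambda-\ell)^Tb+\frac{b^T\Omega b}{2K}\Big]+\sum_i\lambda_i\Big[e_i^Tb_i+\frac{b_i^T\Omega b_i}{2t}\Big]\\&+\frac t2\sum_i\lambda_iJ_{ii}-\frac K{2\sigma^2}+O(P^{-5/4}).\end{aligned}\tag{9}$$

Since $J\ell=\mathbf 1/\sigma^2$ and $\mathbf 1^T\lambda=\mathbf 1^T\ell=1$, the first bracket equals
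$$-\frac K2(\lambda-\ell)^TJ(\lambda-\ell)=-\frac K2\Big(\lambda^TJ\lambda-\frac1{\sigma^2}\Big).$$
Since $\sum_i\lambda_ib_i=0$, we may replace $e_i$ by $e_i-\lambda$ in the sum that follows it. That sum equals
$$-\frac t2\sum_i\lambda_i(e_i-\lambda)^TJ(e_i-\lambda)=-\frac t2\Big(\sum_i\lambda_iJ_{ii}-\lambda^TJ\lambda\Big).$$
Thus the right side of (9) is $\frac{t-K}2\lambda^TJ\lambda+O(P^{-5/4})$. As $t-K=1$, Theorem 2 is proved. ∎

### B. Lattices for bounded interference

For a lattice $\Lambda\subset\mathbb R^n$, let $Q_\Lambda(y)$ be a lattice point nearest to $y$, with ties broken in a translation-invariant way. Without dithers, the interference seen by a lattice decoder depends on the messages. We therefore need one lattice that works for all interfering vectors at once.

**Theorem 3.** *Let $0\le\beta<1/3$ and $V>1+\beta$. For all large $n$, there is a lattice $\Lambda\subset\mathbb R^n$ of covolume $(2\pi eV)^{n/2}$ and minimum distance greater than $\sqrt n$ such that*
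$$\sup_{\|s\|^2\le n\beta}\Pr\{Q_\Lambda(s+Z)\ne0\}=O(1/n).$$

*Proof.* See Appendix D.

### C. Achievable rates

Put $\beta=(\sum_j\gamma_j)^2$ and $c_i=1+\gamma_i/\sqrt{P_i}$. Fix $V>1+\beta$, and take $\Lambda$ from Theorem 3.

***Encoding***

By averaging over translations, there is a vector $d_i$ for which the set
$$\mathcal W_i=(\Lambda+d_i)\cap B\big(c_i\sqrt{nP_i}\big)$$
has at least $\operatorname{Vol}B(c_i\sqrt{nP_i})/(2\pi eV)^{n/2}$ points. Its rate is at least $\frac12\ln(c_i^2P_i/V)-o_n(1)$. User $i$ sends $x_i(u_i)=u_i/c_i$ for $u_i\in\mathcal W_i$, which meets the power constraint.

***Decoding***

The function is the real sum $f(u)=\sum_iu_i$, which is one-to-one in each argument. With $d=\sum_id_i$, the decoder outputs $Q_\Lambda(Y-d)+d$.

***Calculation of the probability of error***

For every message tuple,
$$Y=f(u)+s+Z,\qquad s=-\sum_i(c_i-1)\,x_i(u_i).$$
The triangle inequality gives $\|s\|\le\sqrt n\sum_i\gamma_i=\sqrt{n\beta}$. Since $f(u)-d\in\Lambda$, Theorem 3 shows that $P_e=O(1/n)$. Letting $V\downarrow1+\beta$ proves part a) of Theorem 1.

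### D. Gap between the upper and lower bounds

Let $m=\max_i\lambda_i^2/p_i$, and let $k$ be a maximizing index. In (1), take $\gamma_k=\lambda_k/\sqrt{P_k}$ and all other $\gamma_i$ equal to zero. For large $P$,
$$\sum_i\lambda_i\Big(R_i-\frac12\ln P_i\Big)=\lambda_k\ln\Big(1+\frac{\lambda_k}{P_k}\Big)-\frac12\ln\Big(1+\frac{\lambda_k^2}{P_k}\Big)=\frac m{2P}+O(P^{-2}).$$

For the converse, fix the messages of the users of weight zero and subtract their codewords. We may then assume that all weights are positive.

Take a code with $P_e\le\epsilon$, and divide all its codewords by $\sqrt{1-\delta}$, where $\delta=P^{-2}$. By Lemma 1, for large $n$ the scaled code satisfies (3) with $P/(1-\delta)$ in place of $P$. This change of power alters the terms of (4) by $O(P^{-2})$. Hence (4) holds on $\mathcal C_\epsilon$ for every admissible $\Omega_0$.

For $m'>m$, choose
$$\Omega_0=\frac{\lambda\lambda^T}{m'}+\operatorname{diag}\Big(p_i-\frac{\lambda_i^2}{m'}\Big).\tag{10}$$
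This matrix is positive definite and has the required diagonal. With $z=\Omega_0^{-1}\lambda$, we have $\lambda^Tz=z^T\Omega_0z\ge(\lambda^Tz)^2/m'$. Thus $\lambda^TJ\lambda\le m'/P$. Letting first $P\to\infty$ and then $m'\downarrow m$ proves (2).

If the maximizing index is unique, (10) is still positive definite at $m'=m$, which gives the remainder $O(P^{-5/4})$. This completes the proof of Theorem 1. ∎

*Remark 2.* Theorem 1 describes the region itself on the scale $1/P$. Write $R_i=\frac12\ln P_i+y_i/(2P)$, and let
$$\mathcal Y=\Big\{y:\ \text{there is }u\in\mathbb R_+^K\text{ with }y_i\le\frac{2u_i}{\sqrt{p_i}}-\Big(\sum_ju_j\Big)^2\text{ for all }i\Big\}.$$
Every interior point of $\mathcal Y$ is achievable for large $P$, by (1) with $\gamma_i=u_i/\sqrt P$. The set $\mathcal Y$ is closed and convex, and its support function at a probability vector $\lambda$ is $\max_i\lambda_i^2/p_i$. By (2), every point outside $\mathcal Y$ is unachievable for large $P$.

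## IV. Sums over a finite field

We now take the model of [8] with equal powers. All messages belong to $\mathbb F_q^k$, where the prime $q$ may depend on $n$. The receiver wants $w_1+\cdots+w_K$, and the rate is $\frac kn\ln q$. Let $C_\epsilon(P)$ be the supremum of the rates achievable with maximal error at most $\epsilon$.

**Theorem 4.** *For $K\ge2$, $0<\epsilon<1$ and every $P>1-1/K^2$,*
$$C_\epsilon(P)\ge\frac12\ln\Big(P+\frac1{K^2}\Big).$$
*As $P\to\infty$,*
$$C_\epsilon(P)=\frac12\ln\Big(P+\frac1{K^2}+o(1)\Big).$$

Deterministic codes achieve $\frac12\ln(P+1/K)$ under average error [8, Theorem 2]. Therefore, for all sufficiently large $P$, the maximal-error capacity is strictly smaller than the average-error capacity. This holds even if a maximal error probability of $0.99$ is allowed.

### A. Upper bound

The sum is one-to-one in each argument. Thus (2), with $p_i=1$ and $\lambda_i=1/K$, gives
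$$C_\epsilon(P)\le\frac12\ln P+\frac1{2K^2P}+o(1/P).$$

### B. Achievability

Use the scheme of Section III-C with $\gamma_i=1/(K^2\sqrt P)$. Then $\beta=1/(K^2P)<1/3$, and (1) equals $\frac12\ln(P+1/K^2)$. All users may use the same set $\mathcal A=(\Lambda+d_1)\cap B(c_1\sqrt{nP})$. It remains to convert the real sum into a sum in $\mathbb F_q^k$.

Fix a prime $q>2\sqrt P+2$, and let $M=q^k$ be the largest power of $q$ not exceeding $|\mathcal A|$. A nonzero difference of points of $\mathcal A$ has norm at most $(2\sqrt P+2)\sqrt n$, so it is not in $q\Lambda$. A uniformly random homomorphism $\varphi:\Lambda\to\mathbb F_q^k$ therefore maps it to zero with probability $1/M$.

Hence, for some $\varphi$, the number of ordered pairs $(u,u')\in\mathcal A^2$ with $\varphi(u-u')=0$ is at most
$$|\mathcal A|+|\mathcal A|^2/M\le2|\mathcal A|^2/M.$$
By the Cauchy–Schwarz inequality, $\varphi(\mathcal A-d_1)$ has at least $M/2$ elements. A random choice then shows that $\lfloor\log_2M\rfloor+1$ translates of this set cover $\mathbb F_q^k$. Denote the translation vectors by $z_j$.

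User $i$ writes $w_i=\varphi(u_i-d_1)+z_{j_i}$ with $u_i\in\mathcal A$, and sends $u_i/c_1$. The index $j_i$ has $O(\ln n)$ bits. The users send these bits in turn in a prefix, repeating each bit $\lceil\sqrt n\,\rceil$ times with amplitude $\pm\sqrt P$. The prefix has length $o(n)$ and vanishing maximal error. The receiver outputs
$$\varphi\Big(\sum_iu_i-Kd_1\Big)+\sum_iz_{j_i}=\sum_iw_i .$$
This proves Theorem 4. ∎

*Remark 3.* The loss is caused by the encoders being deterministic, as an argument in the style of [5] shows. Take a code for the sum with average error at most $\eta$. Give each user a list of $n^3$ independent uniform elements of $\mathbb F_q^k$. The user picks one at random, adds it to the message, and announces its index in a prefix.

For a fixed message tuple, McDiarmid's inequality shows that the error probability exceeds $2\eta$ for at most a fraction $e^{-2\eta^2n^3/K}$ of the choices of lists. There are only $e^{O(n)}$ tuples, so some choice works for all of them. Thus $O(\ln n)$ private random bits per user restore the rate $\frac12\ln(P+1/K)$.

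## V. Conclusion

We determined the maximal-error computation capacity region of the Gaussian MAC up to $o(1/P)$, and showed that undithered lattice codes attain it. For the finite-field sum, the capacity is $\frac12\ln(P+1/K^2+o(1))$, which separates maximal from average error.

The converse is asymptotic in $P$. We have not determined the exact capacity at a fixed signal-to-noise ratio, nor the smallest $P$ at which the two error criteria differ. The coupling (5) and the proof of Lemma 3 do not depend on the function being computed, so they may be useful for other Gaussian networks under maximal error.

## Appendix

### A. Proof of Lemma 2

We first study each codebook separately. With independent uniform messages, (3) gives
$$nR_i=I(W_i;Y|W_{-i})+H(W_i|Y,W_{-i})\le I(X_i;\tilde X_i)+nP^{-2}.\tag{11}$$
In particular, $R_i\le\frac12\ln P_i+O(1/P)$ for every $i$. The left side of (4) is positive and all weights are positive, so also $R_i\ge\frac12\ln P_i-O(1/P)$. Substituting this in (11), we get
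$$h(\tilde X_i)\ge\frac n2\ln(2\pi eP_i)-O(n/P).\tag{12}$$
By the power constraint, it follows that $D(\tilde X_i\,\|\,\mathcal N(0,(P_i+1)I))=O(n/P)$.

Talagrand's inequality [16] states that the squared quadratic Wasserstein distance from $\mu$ to $\mathcal N(0,vI)$ is at most $2v\,D(\mu\|\mathcal N(0,vI))$. Combining it with the triangle inequality, we can couple $W_i$ with $G_i\sim\mathcal N(0,P_iI)$ so that
$$E\|X_i-G_i\|^2=O(n).$$

We now build a competitor for (5). Let $G\sim\mathcal N_n(\Omega)$, and draw each $W_i$ from its coupling with $G_i$, independently given $G$. The marginals are uniform. By data processing,
$$\sum_iH(W_i)-H(W)\le D\Big(G\,\Big\|\prod_i\mathcal N(0,P_iI)\Big)=\frac n2\ln\frac{\prod_iP_i}{\det\Omega}.$$
By the Cauchy–Schwarz inequality, $E[X_i\cdot X_j]=n\Omega_{ij}+O(n\sqrt P)$. Since $J=O(1/P)$, the minimum of (5) satisfies
$$\Phi\le\frac n2\ln\frac{\prod_iP_i}{\det\Omega}+\frac{nK}2+O(nP^{-1/2}).\tag{13}$$

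Return to the minimizing distribution. Data processing gives
$$\sum_ih(\tilde X_i)-h(\tilde X)\le\sum_iH(W_i)-H(W).$$
Therefore, by (12) and (13),
$$D\big(\tilde X\,\|\,\mathcal N_n(\Omega)\big)\le\frac n2\ln\det(2\pi\Omega)+\Phi+\frac n2\operatorname{tr}J-\sum_ih(\tilde X_i)=O(nP^{-1/2}).$$
The left side equals
$$n\,\mathcal D(\tilde X)+\frac n2\sum_k(\theta_k-1-\ln\theta_k),$$
where the $\theta_k$ are the eigenvalues of $\Omega^{-1/2}(\Gamma+I)\Omega^{-1/2}$. All terms are nonnegative. Hence $\mathcal D(\tilde X)=O(P^{-1/2})$ and $\theta_k=1+O(P^{-1/4})$. The second estimate gives $\Gamma=\Omega+O(P^{3/4})$. ∎

### B. Proof of Lemma 3

Let $A=X_i+\sqrt\tau Z$. Draw $W_i'$ from the conditional law of $W_i$ given $A$, independently of everything else given $A$, and put $X_i'=x_i(W_i')$. The pair $(W_i',A)$ has the law of $(W_i,A)$. Thus
$$A=X_i'+\sqrt\tau Z',$$
where $Z'$ is standard Gaussian and independent of $W_i'$. It may depend on $W_{-i}$.

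The tuple $(W_i',W_{-i})$ also has uniform marginals. With $L=\sum_{j\ne i}J_{ij}X_j$, minimality in (5) gives
$$I(W_i;W_{-i})-I(W_i';W_{-i})\le E[(X_i'-X_i)\cdot L].\tag{14}$$
Along the Markov chain $W_{-i}\to W_i\to A\to W_i'$, the left side of (14) equals
$$I(W_i;W_{-i}|A)+I(A;W_{-i}|W_i').$$

Let $\mu=E[Z'\,|\,W_{-i},W_i']$. A distribution with mean $\mu$ has divergence at least $\|\mu\|^2/2$ from the standard Gaussian. Hence
$$I(A;W_{-i}|W_i')=I(Z';W_{-i},W_i')\ge\tfrac12E\|\mu\|^2.$$

For the right side of (14), use $X_i'-X_i=\sqrt\tau(Z-Z')$ and $E[Z\cdot L]=E[Z'\cdot X_i']=0$. For any constant $c$, that side equals $-\sqrt\tau\,E[\mu\cdot(L+cX_i')]$. Completing the square, we obtain
$$I(W_i;W_{-i}|A)\le\frac\tau2E\|L+cX_i'\|^2.\tag{15}$$

Choose $c=J_{ii}-1/P_i$. Then $L+cX_i=v^TX$, where $v=Je_i-e_i/P_i=O(1/P)$. By Lemma 2,
$$v^T\Gamma v=v^T\Omega v+O(P^{-5/4})=J_{ii}-\frac1{P_i}+O(P^{-5/4}).$$
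Since $E\|X_i'-X_i\|^2\le4\tau n$, replacing $X_i$ by $X_i'$ changes $\frac1nE\|L+cX_i\|^2$ by $O(P^{-3/2})$. Thus (15) becomes
$$\frac1nI(W_i;W_{-i}|A)\le\frac\tau2\Big(J_{ii}-\frac1{P_i}\Big)+O(P^{-5/4}).$$
Finally,
$$\frac1nH(W_i|A)\ge R_i-\frac12\ln\Big(1+\frac{P_i}\tau\Big)\ge R_i-\frac12\ln\frac{P_i}\tau-\frac\tau{2P_i}.$$
Subtracting the first of these two estimates from the second proves the lemma. ∎

### C. Proof of Lemma 5

Fix $i$, and put $S=\mathbf 1^T\tilde X$ and $\Delta=\mathcal D(\tilde X)$. The vector $S$ has the law of $Y+\sqrt{K-1}\,Z'$, so $\mathcal D(S)\le\mathcal D(Y)$.

Write $(b+b_i)^T\tilde X=\kappa S+U$, with $\kappa$ chosen so that $E[S\cdot U]=0$. Then $v=\frac1nE\|U\|^2=O(1/P)$. Let $\nu=t-\|a_i\|^2=1+O(1/P)$. The output $Y_i$ has the law of
$$a_i^T\tilde X+\sqrt\nu Z'=(1+\kappa)S+(U+\sqrt\nu Z').$$

If $v=0$, then $\mathcal D(Y_i)\le\mathcal D(S)$. Otherwise,
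$$\mathcal D(S)+\frac12\ln(2\pi ev)-\frac1nh(U|S)=\mathcal D(S,U)\le\Delta,$$
and so $e^{2h(U|S)/n}\ge2\pi e\,v\,e^{-2\Delta}$. The conditional entropy power inequality [17] gives
$$e^{2h(U+\sqrt\nu Z'|S)/n}\ge e^{2h(U|S)/n}+2\pi e\nu\ge2\pi e\,(ve^{-2\Delta}+\nu).$$
Consequently,
$$\mathcal D(Y_i)\le\mathcal D(S,\,U+\sqrt\nu Z')\le\mathcal D(S)+\frac12\ln\frac{v+\nu}{ve^{-2\Delta}+\nu}\le\mathcal D(S)+\frac{v\Delta}\nu .$$

In both cases, Lemma 2 shows that $\mathcal D(Y_i)\le\mathcal D(Y)+O(P^{-3/2})$. Equivalently,
$$\frac1n\big[h(Y_i)-h(Y)\big]\ge\frac12\ln\frac{a_i^T\Gamma a_i+t}{\mathbf 1^T\Gamma\mathbf 1+1}-O(P^{-3/2}).$$
By Lemma 2 again, the denominator is $\sigma^2(1+O(P^{-1/4}))$. The numerator exceeds it by
$$2\,\mathbf 1^T\Omega(b+b_i)+K+O(P^{-1/4}),$$
which is $O(1)$. Thus half the logarithm of the ratio equals
$$\ell^T(b+b_i)+\frac K{2\sigma^2}+O(P^{-5/4}).$$
Averaging over $i$ removes the terms in $b_i$. ∎

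### D. Proof of Theorem 3

Let $\Lambda$ be a Haar-random lattice of covolume $\mathsf V=(2\pi eV)^{n/2}$. We use the mean value formula of Siegel and Rogers [18], [19]. For $1\le L<n$ and measurable $\phi\ge0$,
$$E\sum_{\substack{v_1,\dots,v_L\in\Lambda\\\text{linearly independent}}}\ \prod_{j=1}^L\phi(v_j)=\Big(\frac1{\mathsf V}\int\phi\Big)^L.\tag{16}$$

Fix $\rho$ with $1+\beta<\rho<V$, and put $r=\sqrt{n\rho}$. Then
$$\theta=\operatorname{Vol}B(r)/\mathsf V\le(\rho/V)^{n/2}.$$
Let $\mathcal G$ be the event that $\Lambda$ has minimum distance greater than $r$. By (16) with $L=1$, it has probability at least $1-\theta$.

For $\|s\|^2\le n\beta$, define
$$\phi_s(v)=\Pr\big\{\|s+Z-v\|\le\|s+Z\|\le r\big\}.$$
Chebyshev's inequality gives $\Pr\{\|s+Z\|>r\}=O(1/n)$, uniformly in $s$. Therefore
$$\Pr\{Q_\Lambda(s+Z)\ne0\}\le O(1/n)+\sum_{v\in\Lambda\setminus\{0\}}\phi_s(v).\tag{17}$$

The function $\phi_s$ vanishes outside $B(2r)$, and $\int\phi_s\le\operatorname{Vol}B(r)$. For $\|v\|>r$, the event defining $\phi_s(v)$ implies
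$$Z\cdot\frac v{\|v\|}\ge\sqrt n\Big(\frac{\sqrt\rho}2-\sqrt\beta\Big).$$
The last factor is positive, because $\rho>1+\beta>4\beta$. Hence $\phi_s(v)\le e^{-cn}$ for such $v$, with $c>0$ depending only on $\rho$ and $\beta$.

Take $L=\lceil\sqrt n\,\rceil$. On $\mathcal G$, a volume comparison shows that a subspace of dimension less than $L$ contains at most $5^L$ lattice points of $B(2r)$. For large $n$, its nonzero points contribute at most $5^Le^{-cn}\le1/n$ to the sum in (17).

Suppose that $\mathcal G$ holds and that this sum exceeds $2/n$. Choosing $v_1,\dots,v_L$ successively, each outside the span of its predecessors, we see that the sum in (16) with $\phi=\phi_s$ is at least $n^{-L}$. By Markov's inequality, this happens with probability at most
$$(n\theta)^L\le e^{-c'n^{3/2}}$$
for some $c'>0$.

The ball $B(\sqrt{n\beta})$ has a $(1/n)$-net of size $e^{O(n\ln n)}$. By the union bound, some lattice satisfies $\mathcal G$ and makes (17) of order $1/n$ at every point of the net. Moving $s$ by at most $1/n$ changes the law of $s+Z$ by at most $1/n$ in total variation. The bound therefore holds on the whole ball. ∎

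## References

[1] R. Ahlswede, "Multi-way communication channels," in *Proc. 2nd Int. Symp. Inform. Theory*, Tsahkadsor, 1971, pp. 23–52.

[2] G. Dueck, "Maximal error capacity regions are smaller than average error capacity regions for multi-user channels," *Probl. Control Inform. Theory*, vol. 7, pp. 11–19, 1978.

[3] R. Ahlswede and N. Cai, "Seminoisy deterministic multiple-access channels: Coding theorems for list codes and codes with feedback," *IEEE Trans. Inform. Theory*, vol. 48, 2002.

[4] O. Kosut, "A second-order converse bound for the multiple-access channel via wringing dependence," arXiv:2007.15664.

[5] N. Cai, "The maximum error probability criterion, random encoder, and feedback, in multiple input channels," *Entropy*, vol. 16, 2014.

[6] P. Noorzad, M. Langberg, and M. Effros, "Negligible cooperation: Contrasting the maximal- and average-error cases," arXiv:1911.10449.

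[7] M. P. Wilson, K. Narayanan, H. Pfister, and A. Sprintson, "Joint physical layer coding and network coding for bi-directional relaying," *IEEE Trans. Inform. Theory*, vol. 56, 2010.

[8] B. Nazer and M. Gastpar, "Compute-and-forward: Harnessing interference through structured codes," *IEEE Trans. Inform. Theory*, vol. 57, 2011.

[9] W. Nam, S.-Y. Chung, and Y. H. Lee, "Nested lattice codes for Gaussian relay networks with interference," *IEEE Trans. Inform. Theory*, vol. 57, 2011.

[10] J. Zhu and M. Gastpar, "Gaussian multiple access via compute-and-forward," *IEEE Trans. Inform. Theory*, vol. 63, 2017.

[11] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inform. Theory*, vol. 62, 2016.

[12] Y. Bai, X. Wu, and A. Özgür, "Information constrained optimal transport: From Talagrand, to Marton, to Cover," arXiv:2008.10249.

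[13] J. Liu, R. van Handel, and S. Verdú, "Second-order converses via reverse hypercontractivity," arXiv:1812.10129.

[14] I. Csiszár and P. Narayan, "Capacity of the Gaussian arbitrarily varying channel," *IEEE Trans. Inform. Theory*, vol. 37, 1991.

[15] C. Borell, "Positivity improving operators and hypercontractivity," *Math. Z.*, vol. 180, pp. 225–234, 1982.

[16] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, vol. 6, pp. 587–600, 1996.

[17] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.

[18] C. L. Siegel, "A mean value theorem in geometry of numbers," *Ann. of Math.*, vol. 46, pp. 340–347, 1945.

[19] C. A. Rogers, "Mean values over the space of lattices," *Acta Math.*, vol. 94, pp. 249–287, 1955.
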